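\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{On the tube-occupancy of Ahlfors regular sets in $\mathbb{R}^{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tn}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tow}{\operatorname{tow}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\begin{abstract} Let $0 < s < d - 1$. Orponen constructed compact sets in $\R^{d}$ with positive and finite $\calH^{s}$-measure which give mass $O(w^{s})$ to every tube of width $w$. Suomala asked whether such sets must be irregular. We show that they must, and we measure by how much. For Ahlfors $s$-regular sets, the best possible monotone loss in the tube bound is $2^{\Theta(\log^{*}(1/w))}$, where $\log^{*}$ is the iterated logarithm. For $s < (d - 1)/2$ it is $2^{\log^{*}(1/w)}$, up to a constant factor. The loss can be moved, in whole or in part, from the tube bound to the lower regularity bound. This strengthens Orponen's theorem for every $0 < s < d - 1$.
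\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d \geq 2$. By a \emph{tube} $T$ of width $w(T)$ we mean the open $w(T)/2$-neighbourhood of a line in $\R^{d}$. A problem of A. Carbery \cite{Ca} concerns compact sets $K \subset \R^{d}$ with $0 < \calH^{s}(K) < \infty$ and
\begin{equation}\label{carbery} \calH^{s}(K \cap T) \leq Cw(T)^{t} \quad \text{for all tubes } T. \end{equation}
The following is known.
\begin{itemize}
\item Such a set exists if and only if $t \leq \min\{s,d - 1\}$ and $(s,t) \neq (d - 1,d - 1)$. This combines work of Carbery \cite{Ca}, Carbery, Soria and Vargas \cite{CSV}, Shmerkin and Suomala \cite{SS}, and Orponen \cite{Or}.
\item The endpoint $t = s < d - 1$ is the main theorem of \cite{Or}. The sets built there are very irregular, and \cite[Section 5]{Or} records a question of V. Suomala on whether this is unavoidable.
\item The random Cantor sets of C. Chen \cite{Ch} give Ahlfors $s$-regular examples whenever $t < s \leq d - 1$.
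\item In the critical case $s = 1$, $d = 2$, Demeter and Zhang \cite[Section 5]{DZ} showed that Ahlfors regularity forces a logarithmic loss. Their proof uses the divergence of an energy sum, which is bounded when $s < d - 1$.
\end{itemize}

We answer Suomala's question in a quantitative form. Let $\varphi,\psi \colon (0,1] \to [1,\infty)$ be non-increasing functions. We say that $(\varphi,\psi)$ is \emph{$s$-admissible} if there are a non-empty compact set $K \subset \R^{d}$ and a constant $C \geq 1$ with
\begin{equation}\label{balls} \frac{r^{s}}{C\varphi(r)} \leq \calH^{s}(K \cap B(x,r)) \leq Cr^{s}, \qquad x \in K, \ 0 < r \leq 1, \end{equation}
and
\begin{equation}\label{tubes} \calH^{s}(K \cap T) \leq C\psi(w(T))\,w(T)^{s}, \qquad 0 < w(T) \leq 1. \end{equation}
Condition \eqref{balls} implies $0 < \calH^{s}(K) < \infty$, and for $\varphi \equiv 1$ it says that $K$ is Ahlfors $s$-regular. Put $\tow(0) = 1$ and $\tow(i + 1) = 2^{\tow(i)}$, and define
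\begin{displaymath} \log^{*} x := \min\{i \geq 0 : x \leq \tow(i)\}, \qquad x \geq 0. \end{displaymath}

\begin{thm}\label{main} Let $0 < s < d - 1$ and $q := \lfloor (d - 1)/(d - 1 - s) \rfloor$.
\begin{itemize}
\item[(i)] If $\varphi(r)\psi(r) \geq c\,2^{q\log^{*}(1/r)}$ for some $c > 0$ and all $r \in (0,1]$, then $(\varphi,\psi)$ is $s$-admissible.
\item[(ii)] If $(\varphi,\psi)$ is $s$-admissible, then $\varphi(r)\psi(r) \geq c\,2^{\log^{*}(1/r)}$ for some $c > 0$ and all $r \in (0,1]$.
\end{itemize}
If $s < (d - 1)/2$, then $q = 1$, and these statements characterise the $s$-admissible pairs.
\end{thm}

Taking $\varphi \equiv \psi \equiv 1$ in (ii), we see that no Ahlfors $s$-regular set satisfies \eqref{carbery} with $t = s$. This answers Suomala's question for all $0 < s < d - 1$. Taking $\varphi \equiv 1$ in (i), we obtain Ahlfors $s$-regular sets with
\begin{displaymath} \calH^{s}(K \cap T) \leq C\,2^{q\log^{*}(1/w(T))}\,w(T)^{s}. \end{displaymath}
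The loss here grows more slowly than any fixed iterate of the logarithm. Taking $\psi \equiv 1$ in (i), we obtain the theorem of \cite{Or} with the additional conclusion
\begin{displaymath} C^{-1}2^{-q\log^{*}(1/r)}\,r^{s} \leq \calH^{s}(K \cap B(x,r)) \leq Cr^{s}, \qquad x \in K, \ 0 < r \leq 1. \end{displaymath}
For $s < (d - 1)/2$, both results are optimal up to the constant $C$. For larger $s$ they are optimal up to the constant $q$ in the exponent, whose best value we do not determine.

Here is an outline of the proof, beginning with (ii). Suppose that in every ball centred on $K$ we can find, within $H$ dyadic scales, a piece of a tube with $2^{i}$ times the expected mass. Colour the ball by the approximate direction and the relative width of this tube. This takes $2^{O(H)}$ colours. A Ramsey argument on a binary tree of balls then produces two balls of the same size and colour, such that the line joining them is almost parallel to both tubes. The two pieces fit into a single tube, which has $2^{i + 1}$ times the expected mass. The argument uses $2^{O(H)}$ scales, so each doubling costs one exponentiation.

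For (i), we start from a random Cantor set with contraction ratio $\lambda$ and dimension slightly above $s$. Look from one of its points $x$ towards the part of the set at distance about $\lambda^{j}$. At angular resolution $\lambda^{h}$, this part occupies a proportion of about $\lambda^{h(d - 1 - s)}$ of all directions. The number $q$ is chosen so that $q + 1$ such sets of directions have no common element, except with probability exponentially small in $h$. So we can afford to delete every point $x$ for which a common direction occurs among $2^{h}$ consecutive scales. The delicate part is to do this for all $h$ at once while keeping a fixed proportion of the children of \emph{every} surviving piece. After the deletion, the number of pieces met by a tube grows by a factor of at most $2^{q}$ whenever the number of scales is exponentiated. A final thinning adjusts the set to the given $\varphi$ and $\psi$.

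We close with some notation. Balls are closed, $\N = \{0,1,2,\ldots\}$, and a \emph{dyadic number} is an integer power of $2$. A word of length $m$ is written $a = a_{0}\cdots a_{m - 1}$, and $ay$ is the word obtained by appending the letter $y$. We write $A \lesssim B$ if $A \leq CB$, where $C$ depends only on $d$ and $s$ unless stated otherwise, and $A \sim B$ if $A \lesssim B \lesssim A$. The integer $q$ is always that of Theorem \ref{main}. Since $q + 1 > (d - 1)/(d - 1 - s)$, we have
\begin{equation}\label{eta} \eta := (d - 1)q - s(q + 1) > 0. \end{equation}

\section{Acknowledgements}

Several ideas below come from earlier work. Random selection followed by deletion is the method of \cite{Ca} and \cite{Or}, and it was used for Heilbronn's problem in \cite{KPS}. Lemma \ref{avoid} is a sequential relative of the Lov\'asz local lemma. It is close in spirit to Beck's construction of sequences whose equal blocks are exponentially far apart \cite{Be}, and to Pegden's game versions of it \cite{Pe}. Its proof uses a weight function in the manner of Erd\H{o}s and Selfridge \cite{ES}. Lemma \ref{tree} is a weak form of a theorem of Pach, Solymosi and Tardos \cite{PST}, and a proof is included for completeness. The tower-type induction in Lemma \ref{lower} is modelled on the usual proof that Zimin words are unavoidable \cite{Zi}.

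\section{Main lemmas}

Each half of Theorem \ref{main} rests on one lemma. The first supplies a Cantor set in which tubes rarely branch.

\begin{lemma}\label{upper} Let $0 < s < d - 1$. There is a dyadic number $P \geq 2$, depending only on $d$ and $s$, such that $\lambda := P^{-1/s} \leq 1/2$ and the following holds. There is a tree of non-empty compact subsets of $\R^{d}$, called \emph{pieces}, with one piece of generation $0$, in which each piece of generation $m$ is the union of $4P$ pieces of generation $m + 1$, its \emph{children}. Moreover:
\begin{itemize}
\item[(a)] The pieces of generation $m$ have diameters at most $\lambda^{m}$ and mutual distances at least $\lambda^{m}$.
\item[(b)] Let $h \geq 1$ and $0 \leq j \leq k \leq j + 2^{h}$ be integers, and let $T$ be a tube with $w(T) \leq \lambda^{k + h}$. Then each piece of generation $j$ contains at most $2^{q}$ pieces of generation $k$ which meet $T$.
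\end{itemize}
\end{lemma}

The second lemma finds a heavy tube using only lower bounds for balls.

\begin{lemma}\label{lower} For every $s > 0$ there is $\delta_{0} = \delta_{0}(d,s) > 0$ with the following property. Let $0 < \delta \leq \delta_{0}$, and let $\mu$ be a finite Borel measure carried by a non-empty compact set $K \subset \R^{d}$. Assume that
\begin{equation}\label{lowerReg} \mu(B(x,r)) \geq r^{s}, \qquad x \in K, \ \delta \leq r \leq 1. \end{equation}
Then there is a tube $T$ with $\delta \leq w(T) \leq 1$ and $\mu(T) \gtrsim 2^{\log^{*}(1/\delta)}w(T)^{s}$.
\end{lemma}

\subsection{Preliminaries for Lemma \ref{upper}} A \emph{pattern of order $h \geq 1$} is a tuple $p = (h;j_{0},\ldots,j_{q})$ of non-negative integers with $|j_{i} - j_{k}| \leq 2^{h}$ for all $i,k$. Its \emph{support} is
\begin{displaymath} I(p) := \bigcup_{i = 0}^{q} \{j_{i},\ldots,j_{i} + h - 1\}. \end{displaymath}
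The support has at most $(q + 1)h$ elements, and it splits into at most $q + 1$ maximal runs of consecutive integers, which we call \emph{blocks}. A given integer lies in the supports of at most
\begin{equation}\label{count} (q + 1)h(2^{h + 1} + 1)^{q} \leq \Gamma^{h}, \qquad \Gamma := 2(q + 1)5^{q}, \end{equation}
patterns of order $h$. Put $\epsilon := \tfrac{1}{2}(8\Gamma)^{-(q + 1)}$.

\begin{lemma}\label{avoid} Let $\Omega$ be a probability space, and give $\Omega^{\N}$ the product measure. For each pattern $p$, let $E_{p} \subset \Omega^{\N}$ be an event which depends only on the coordinates in $I(p)$ and has probability at most $\epsilon^{h}$, where $h$ is the order of $p$. Then certain finite words over $\Omega$, including the empty word, can be declared \emph{good} in such a way that:
\begin{itemize}
\item if $a$ is good, then $\{y \in \Omega : ay \text{ is good}\}$ has probability at least $1/2$;
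\item if all initial segments of $x \in \Omega^{\N}$ are good, then $x$ belongs to no $E_{p}$.
\end{itemize}
In particular, some $x \in \Omega^{\N}$ belongs to no $E_{p}$.
\end{lemma}

\begin{proof} Let $p$ have order $h$. Let $\alpha_{p}(m)$ be the number of elements of $I(p)$ which are at least $m$, and let $\beta_{p}(m)$ be the number of blocks whose first element is at least $m$. For a word $a$ of length $m$, define
\begin{displaymath} W_{p}(a) := 4^{\alpha_{p}(m)}(2\Gamma)^{h\beta_{p}(m)}\,\tn\{z \in \Omega^{\N} : az \in E_{p}\}. \end{displaymath}
For the empty word this is at most $(8\Gamma)^{(q + 1)h}\epsilon^{h} < 1$. If $m \notin I(p)$, then $W_{p}(ay) = W_{p}(a)$ for every $y$. If $m \in I(p)$, then by Fubini's theorem
\begin{equation}\label{mean} \int_{\Omega} W_{p}(ay) \, d\tn(y) = \begin{cases} \tfrac{1}{4}W_{p}(a), & \text{if } m - 1 \in I(p), \\ \tfrac{1}{4}(2\Gamma)^{-h}W_{p}(a), & \text{if } m - 1 \notin I(p). \end{cases} \end{equation}

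Declare the empty word good. If $a$ is a good word of length $m$, declare $ay$ good when
\begin{displaymath} \Phi(ay) := \sum_{p \,:\, m \in I(p)} W_{p}(ay) < 1. \end{displaymath}
By induction, every good word $a$ satisfies $W_{p}(a) < 1$ for all $p$. Also, if $a$ is good and has length $m$, then the numbers $W_{p}(a)$ with $m - 1 \in I(p)$ have sum less than $1$. So \eqref{count} and \eqref{mean} give
\begin{displaymath} \int_{\Omega} \Phi(ay) \, d\tn(y) \leq \frac{1}{4} + \frac{1}{4}\sum_{h = 1}^{\infty} \Gamma^{h}(2\Gamma)^{-h} = \frac{1}{2}. \end{displaymath}
The first assertion follows from Markov's inequality. For the second, let $a$ be an initial segment of $x$ of length greater than $\max I(p)$. Then $\mathbf{1}_{E_{p}}(x) = W_{p}(a) < 1$. \end{proof}

\subsection{Proof of Lemma \ref{upper}} Let $P$ be a large dyadic number, so that $\lambda = P^{-1/s} \leq 1/2$, and put $N := 8P = 8\lambda^{-s}$. We will apply Lemma \ref{avoid} twice, to the spaces
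\begin{displaymath} \Omega_{1} := B(0,\tfrac{1}{4})^{N} \quad \text{and} \quad \Omega_{2} := \{1,\ldots,N\} \end{displaymath}
with their uniform probability measures. An element $\xi \in \Omega_{1}^{\N}$ is a family of vectors $\xi_{j}(y) \in B(0,\tfrac{1}{4})$, indexed by $j \in \N$ and $y \in \Omega_{2}$. It determines the map
\begin{displaymath} \pi(x) := \sum_{j = 0}^{\infty} \lambda^{j}\xi_{j}(x_{j}), \qquad x \in \Omega_{2}^{\N}. \end{displaymath}

Let $p = (h;j_{0},\ldots,j_{q})$ be a pattern. Call the pair $(\xi,x)$ \emph{$p$-bad} if there are words $y^{0},\ldots,y^{q} \in \Omega_{2}^{h}$ with the following two properties.
\begin{itemize}
\item[(B1)] The $q + 1$ pairs $(j_{i},y^{i}_{0})$ are distinct, and $y^{i}_{0} \neq x_{j_{i}}$ for every $i$.
\item[(B2)] Some line through the origin passes within distance $2\lambda^{h}$ of all the vectors
\begin{displaymath} v_{i} := \sum_{l = 0}^{h - 1} \lambda^{l}\big[\xi_{j_{i} + l}(y^{i}_{l}) - \xi_{j_{i} + l}(x_{j_{i} + l})\big] \in B(0,1), \qquad 0 \leq i \leq q. \end{displaymath}
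\end{itemize}
For the special patterns $p = (1;j,\ldots,j)$, we also call $(\xi,x)$ $p$-bad if
\begin{equation}\label{close} |\xi_{j}(y) - \xi_{j}(x_{j})| \leq 2\lambda \quad \text{for some } y \neq x_{j}. \end{equation}
Being $p$-bad is a closed condition, and it involves only the coordinates of $\xi$ and $x$ in $I(p)$.

We claim that if $P$ is large enough, then
\begin{equation}\label{badProb} \tn\{\xi : (\xi,x) \text{ is $p$-bad}\} \leq \epsilon^{2h} \end{equation}
for all $x$ and $p$. In the proof of this claim, the implicit constants are independent of $P$. Fix $x$, and fix words $y^{i}$ satisfying (B1). Condition on all the random vectors other than $\zeta_{i} := \xi_{j_{i}}(y^{i}_{0})$, $0 \leq i \leq q$. By (B1), the $\zeta_{i}$ are independent, and $v_{i} - \zeta_{i}$ depends only on those $\zeta_{k}$ with $j_{k} > j_{i}$. Hence the affine map $(\zeta_{0},\ldots,\zeta_{q}) \mapsto (v_{0},\ldots,v_{q})$ has determinant $1$, and $(v_{0},\ldots,v_{q})$ has density $\lesssim 1$.

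There is a fixed family of $\lesssim \lambda^{-h(d - 1)}$ lines through the origin such that, whenever (B2) holds, all the $v_{i}$ lie within $3\lambda^{h}$ of one line of the family. For each line, this confines $(v_{0},\ldots,v_{q})$ to a set of volume $\lesssim \lambda^{h(d - 1)(q + 1)}$. So (B2) has probability $\lesssim \lambda^{h(d - 1)q}$. Summing over the choices of $y^{0},\ldots,y^{q}$ gives a total of
\begin{displaymath} \lesssim N^{h(q + 1)}\lambda^{h(d - 1)q} = (8^{q + 1}\lambda^{\eta})^{h}, \end{displaymath}
with $\eta > 0$ as in \eqref{eta}. The event \eqref{close}, which only arises for $h = 1$, has probability $\lesssim N\lambda^{d} \lesssim \lambda$. This proves \eqref{badProb} for large $P$, and we now fix such a $P$.

Write $E_{p}(\xi) := \{x : (\xi,x) \text{ is $p$-bad}\}$. By \eqref{badProb}, Fubini's theorem and Markov's inequality, the event
\begin{displaymath} F_{p} := \{\xi : \tn(E_{p}(\xi)) > \epsilon^{h}\} \end{displaymath}
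has probability at most $\epsilon^{h}$. Lemma \ref{avoid}, applied to $\Omega_{1}$, gives a $\xi$ which belongs to no $F_{p}$. Fix this $\xi$, and apply Lemma \ref{avoid} to $\Omega_{2}$ and the events $E_{p}(\xi)$. Every good word has at least $N/2 = 4P$ good one-letter extensions. Starting from the empty word, keep exactly $4P$ of them at each step, and let $X \subset \Omega_{2}^{\N}$ be the set of infinite branches of the resulting tree. Then
\begin{equation}\label{noBad} (\xi,x) \text{ is not $p$-bad for any $x \in X$ and any pattern $p$}. \end{equation}
The pieces of generation $m$ are the sets
\begin{displaymath} Q_{a} := \{\pi(x) : x \in X \text{ begins with } a\}, \end{displaymath}
where $a$ ranges over the kept words of length $m$.

\subsubsection*{Condition (a)} Suppose that $x,x' \in X$ first differ at position $j$. By \eqref{noBad}, condition \eqref{close} fails for $x$. Since $\tfrac{1}{2}\sum_{l \geq n} \lambda^{l} \leq \lambda^{n}$ for every $n$, we get
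\begin{displaymath} \lambda^{j + 1} = 2\lambda^{j + 1} - \lambda^{j + 1} \leq |\pi(x) - \pi(x')| \leq \lambda^{j}. \end{displaymath}
This gives (a).

\subsubsection*{Condition (b)} Let $h,j,k$ and $T$ be as in (b), and let $Q_{b}$ be a piece of generation $j$ which meets $T$. The kept words $a$ which begin with $b$, have length at most $k$, and satisfy $Q_{a} \cap T \neq \emptyset$ form a finite tree with root $b$. Its leaves all have length $k$, and we have to count them. Let $n(a) \geq 1$ be the number of children of a non-leaf $a$ in this tree. We claim that
\begin{equation}\label{path} \sum_{a} (n(a) - 1) \leq q, \end{equation}
where the sum is over the non-leaves on any path from the root to a leaf.

Suppose that \eqref{path} fails for some path. Choose $x \in X$ which extends its leaf and has $\pi(x) \in T$. At least $q + 1$ edges lead away from the path. So there are $x^{0},\ldots,x^{q} \in X$ with $\pi(x^{i}) \in T$, such that $x^{i}$ first differs from $x$ at a position $j_{i} \in [j,k - 1]$, and the pairs $(j_{i},x^{i}_{j_{i}})$ are distinct. Since $k - j \leq 2^{h}$, the tuple $p = (h;j_{0},\ldots,j_{q})$ is a pattern. Let $y^{i}$ consist of the $h$ letters of $x^{i}$ starting from position $j_{i}$. Then (B1) holds. The vector $v_{i}$ differs by at most $\lambda^{h}$ from
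\begin{displaymath} \lambda^{-j_{i}}(\pi(x^{i}) - \pi(x)), \end{displaymath}
which lies within $\lambda^{-j_{i}}w(T) \leq \lambda^{h}$ of the line through the origin parallel to $T$. So (B2) holds too, contrary to \eqref{noBad}.

Since $n \leq 2^{n - 1}$ for all positive integers $n$, \eqref{path} shows that $\prod_{a} n(a) \leq 2^{q}$ along every path. Place a unit mass at the root, and let every vertex divide its mass equally among its children. Each leaf receives at least $2^{-q}$, so there are at most $2^{q}$ leaves. This proves Lemma \ref{upper}. \qed

\subsection{Preliminaries for Lemma \ref{lower}} We need one fact about colourings of binary trees.

\begin{lemma}\label{tree} Let $D \geq 1$ be an integer and $L = 4D^{2}$. If the binary words of length less than $L$ are coloured with $D$ colours, then there are words $v,v',v''$ of the same colour such that $v'$ begins with $v0$, $v''$ begins with $v1$, and $v'$ and $v''$ have the same length. \end{lemma}

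\begin{proof} Suppose not. For a colour $c$, let $n_{c}(v)$ be the number of distinct lengths of the words of colour $c$ which begin with $v$. If $v$ has colour $c$ and length less than $L - 1$, our assumption gives $n_{c}(v0) + n_{c}(v1) \leq n_{c}(v)$. Walk down from the empty word, always moving from a word $v$ of colour $c$ to a child with $n_{c} \leq n_{c}(v)/2$. Along this walk, each $n_{c}$ is non-increasing and at most $L$, and it is at least $1$ at every word of colour $c$. So each colour occurs at most $1 + \log_{2} L$ times. The walk visits $L$ words, whence $4D^{2} \leq D(3 + 2\log_{2} D)$. This is false. \end{proof}

\subsection{Proof of Lemma \ref{lower}} Let $i \in \N$, and let $w$ be a dyadic number. An \emph{$i$-cluster of width $w$} in a ball $B$ consists of a Borel set $E \subset B$ and two \emph{anchors} $x,y \in K \cap B$ such that
\begin{itemize}
\item $\mu(E) \geq 2^{i}w^{s}$,
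\item either $x = y$ or $|x - y| \geq w$,
\item every point of $E$ is at distance at most $(2 - 2^{-i})w$ from the affine hull of $\{x,y\}$, which is a point or a line.
\end{itemize}
Put $H_{0} := \lceil 1/s \rceil + 2$ and $H_{i + 1} := 2^{AH_{i}}$, where $A = A(d)$ is a large positive integer chosen below. Since $H_{i + 1} \geq 2H_{i}$, we have
\begin{equation}\label{Hlarge} H_{i} \geq (i + 1)H_{0} \geq \max\{(i + 1)/s,\, i + 2\}. \end{equation}
We prove the following statement by induction on $i$.

\medskip
\noindent\textbf{Claim.} \emph{If $x_{0} \in K$, and $r \leq 1$ is a dyadic number with $2^{-H_{i}}r \geq \delta$, then $B(x_{0},r)$ contains an $i$-cluster of some width $w \in [2^{-H_{i}}r,r]$.}
\medskip

For $i = 0$, take $E = B(x_{0},r)$, $x = y = x_{0}$ and $w = r$. Now assume the claim for $i$, and fix a ball $B_{0} = B(x_{0},r)$ as in the claim for $i + 1$. Put $\gamma := 2^{-H_{i} - 2}$, and partition $S^{d - 1}$ into at most $C(d)\gamma^{-2(d - 1)}$ cells of diameter at most $\gamma^{2}$. A \emph{colour} is a pair consisting of a cell and a dyadic number in $[\gamma,1]$. Let $D$ be the number of colours, and let $L = 4D^{2}$. If $A$ is large enough, depending only on $d$, then $3(H_{i} + 2)L \leq H_{i + 1}$. The radii $r_{j} := \gamma^{3j}r$ therefore satisfy
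\begin{displaymath} r_{L} \geq 2^{-H_{i + 1}}r \geq \delta. \end{displaymath}
Assume, for a contradiction, that $B_{0}$ contains no $(i + 1)$-cluster with width in $[r_{L},r]$.

\subsubsection*{A binary tree of balls} To every binary word $v$ of length $j \leq L$ we attach a ball $B_{v} = B(x_{v},r_{j}) \subset B_{0}$ with $x_{v} \in K$. The empty word gets $B_{0}$. Suppose that $B_{v}$ has been chosen and $j < L$. By the induction hypothesis, $B(x_{v},r_{j}/2)$ contains an $i$-cluster $E_{v}$ of width $w_{v} \in [\gamma r_{j},r_{j}]$, with anchors $x,y$. Put $x_{v0} := x$. If $y \neq x$, put $x_{v1} := y$.

If $y = x$, we choose $x_{v1}$ differently. The ball $B(x,\gamma r_{j}) \subset B_{0}$ is not an $(i + 1)$-cluster of width $\gamma r_{j}$. Hence, by \eqref{Hlarge} and \eqref{lowerReg},
\begin{displaymath} \mu(B(x,\gamma r_{j})) < 2^{i + 1}(\gamma r_{j})^{s} \leq (r_{j}/4)^{s} \leq \mu(B(x,r_{j}/4)). \end{displaymath}
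So we may choose $x_{v1} \in K$ with $\gamma r_{j} < |x_{v1} - x| \leq r_{j}/4$.

In both cases $x_{v0},x_{v1} \in B(x_{v},3r_{j}/4)$ and $|x_{v1} - x_{v0}| \geq \gamma r_{j}$. It follows that $B_{v0}$ and $B_{v1}$ are disjoint subsets of $B_{v}$. Also, $E_{v}$ lies within $(2 - 2^{-i})w_{v}$ of the line $x_{v0} + \R e_{v}$, where
\begin{displaymath} e_{v} := \frac{x_{v1} - x_{v0}}{|x_{v1} - x_{v0}|}. \end{displaymath}

\subsubsection*{Merging two clusters} Colour each word $v$ of length $j < L$ by the cell containing $e_{v}$ and the number $w_{v}/r_{j}$. Let $v,v',v''$ be given by Lemma \ref{tree}. Write $j$ for the length of $v$, and $k > j$ for the common length of $v'$ and $v''$. Then $w_{v'} = w_{v''} =: w \in [r_{L},r]$. The sets $E_{v'} \subset B_{v0}$ and $E_{v''} \subset B_{v1}$ are disjoint, so their union $E$ has $\mu(E) \geq 2^{i + 1}w^{s}$.

As anchors for $E$ we take $x := x_{v'0} \in B_{v0}$ and $y := x_{v''0} \in B_{v1}$. The vector $y - x$ differs from $x_{v1} - x_{v0}$ by at most $2\gamma^{3}r_{j}$. Hence
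\begin{displaymath} |x - y| \geq (\gamma - 2\gamma^{3})r_{j} \geq r_{j + 1} \geq w, \end{displaymath}
and the unit vector $e := (y - x)/|y - x|$ satisfies $|e - e_{v}| \leq 4\gamma^{2}$. Since the three words have the same colour,
\begin{displaymath} |e - e_{v'}| \leq 5\gamma^{2} \quad \text{and} \quad |e - e_{v''}| \leq 5\gamma^{2}. \end{displaymath}
Let $z \in E_{v'}$, and let $x + te_{v'}$ be its orthogonal projection to the line $x + \R e_{v'}$. Both $z$ and $x$ lie in $B(x_{v'},r_{k}/2)$, so $|t| \leq r_{k} \leq w/\gamma$. By \eqref{Hlarge} we have $\gamma \leq 2^{-i - 4}$, and therefore
\begin{displaymath} |z - (x + te)| \leq (2 - 2^{-i})w + 5\gamma w \leq (2 - 2^{-i - 1})w. \end{displaymath}
The same argument applies to $z \in E_{v''}$, with $y$ in place of $x$. Since $x + \R e = y + \R e$, we have found an $(i + 1)$-cluster of width $w$ in $B_{0}$. This contradiction proves the claim.

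\subsubsection*{Counting the steps} The numbers $G_{i} := 2AH_{i}$ satisfy $G_{i + 1} = 2A \cdot 2^{G_{i}/2} \leq 2^{G_{i}}$. With $i_{0} := \log^{*} G_{0} \lesssim 1$, it follows that
\begin{displaymath} 2^{H_{i} + 2} \leq 2^{G_{i}} \leq \tow(i + i_{0} + 1). \end{displaymath}
Take $i := \log^{*}(1/\delta) - i_{0} - 2$, which is non-negative if $\delta_{0}$ is small enough. Then $2^{H_{i} + 2} \leq 1/\delta$, so the claim applies with $r = 1/4$. It gives an $i$-cluster of width $w \in [\delta,1/4]$. This cluster lies in a tube $T$ of width $4w$, and $\mu(T) \geq 2^{i}4^{-s}w(T)^{s}$. This proves Lemma \ref{lower}. \qed

\section{Proof of Theorem \ref{main}}

Part (ii) follows at once from Lemma \ref{lower}.

\begin{proof}[Proof of Theorem \ref{main}(ii)] Let $K$ satisfy \eqref{balls} and \eqref{tubes}, and let $0 < \delta \leq \delta_{0}$. Since $\varphi$ is non-increasing, the measure $\mu := C\varphi(\delta)\calH^{s}|_{K}$ satisfies \eqref{lowerReg}. Let $T$ be the tube given by Lemma \ref{lower}. Then
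\begin{displaymath} 2^{\log^{*}(1/\delta)} \lesssim \frac{\mu(T)}{w(T)^{s}} \leq C^{2}\varphi(\delta)\psi(w(T)) \leq C^{2}\varphi(\delta)\psi(\delta). \end{displaymath}
For $\delta > \delta_{0}$, it suffices to note that $\varphi(\delta)\psi(\delta) \geq 1$. \end{proof}

For part (i), we select some of the pieces from Lemma \ref{upper}. Most selected pieces will carry little mass, to make \eqref{tubes} hold. A few will carry much more, to make $\calH^{s}(K)$ finite.

\begin{proof}[Proof of Theorem \ref{main}(i)] In this proof, implicit constants may also depend on $c$. Write $\Lambda(n) := 2^{q\log^{*} n}$ for $n \in \N$. Since $2\tow(i) \leq \tow(i + 1)$, we have
\begin{equation}\label{slow} \Lambda(m + l) \leq 2^{q}\Lambda(m)\Lambda(l) \lesssim 2^{l}\Lambda(m), \qquad m,l \in \N. \end{equation}

\medskip
\noindent\emph{Step 1: iterating Lemma \ref{upper}(b).} Let $0 \leq j \leq k \leq m$, let $Q$ be a piece of generation $j$, and let $w(T) \leq \lambda^{m}$. We claim that
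\begin{equation}\label{iterated} \#\{\text{pieces of generation $k$ in $Q$ which meet $T$}\} \lesssim \frac{\Lambda(m - j)}{\Lambda(m - k)}. \end{equation}
We may assume $j < k$. Cut the interval $[m - k,m - j]$ at the points $\tow(i)$ in its interior. This produces at most $\log^{*}(m - j) - \log^{*}(m - k) + 1$ subintervals. Each subinterval $[u,u']$, other than possibly $[0,1]$, is contained in $[h,2^{h}]$ for some $h = \tow(i)$. By Lemma \ref{upper}(b), passing from generation $m - u'$ to generation $m - u$ then multiplies the number of pieces meeting $T$ by at most $2^{q}$. The subinterval $[0,1]$ contributes a factor of at most $4P$. This proves \eqref{iterated}.

\medskip
\noindent\emph{Step 2: target densities.} The sequences $\varphi_{m} := \varphi(\lambda^{m})$ and $\psi_{m} := \psi(\lambda^{m})$ are non-decreasing. Since $\lambda^{-m} \geq m$, the hypothesis gives $\varphi_{m}\psi_{m} \gtrsim \Lambda(m)$. Define
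\begin{displaymath} \sigma_{m} := \min\Big\{1, \ \inf_{j \in \N} 2^{\max\{j - m,0\}}\frac{\psi_{j}}{\Lambda(j)}\Big\}. \end{displaymath}
Then $\sigma_{m}/2 \leq \sigma_{m + 1} \leq \sigma_{m}$. For $j \leq m$, we have $\psi_{j}/\Lambda(j) \gtrsim \max\{1/\varphi_{m},1/\Lambda(m)\}$. For $j > m$, \eqref{slow} gives $2^{j - m}\psi_{j}/\Lambda(j) \gtrsim \psi_{m}/\Lambda(m)$. So the largest dyadic number $\tau_{m} \leq \sigma_{m}$ satisfies $\tau_{m + 1} \in \{\tau_{m},\tau_{m}/2\}$ and
\begin{equation}\label{tau} \max\Big\{\frac{1}{\varphi_{m}},\frac{1}{\Lambda(m)}\Big\} \lesssim \tau_{m} \leq \min\Big\{1,\frac{\psi_{m}}{\Lambda(m)}\Big\}. \end{equation}

\medskip
\noindent\emph{Step 3: selecting pieces.} Select the piece of generation $0$, and give it mass $\tau_{0}$. Every selected piece will divide its mass equally among its selected children. If a selected piece $Q$ of generation $m$ has mass $\mu(Q)$, its \emph{density} is $\theta(Q) := \mu(Q)/\lambda^{ms}$. As $\lambda^{-s} = P$, selecting $n$ children of $Q$ gives each of them density $\theta(Q)P/n$.

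All densities in generation $m$ will be dyadic numbers no smaller than $\tau_{m}$. The \emph{default rule} is to select
\begin{displaymath} P\min\{4,\theta(Q)/\tau_{m + 1}\} \in \{P,2P,4P\} \end{displaymath}
children of $Q$. These have density $\max\{\theta(Q)/4,\tau_{m + 1}\}$. In particular, if $Q$ has density $\tau_{m}$, its selected children have density $\tau_{m + 1}$.

The exceptions to this rule are organised in rounds. Fix a large integer $m_{1}$, and put
\begin{displaymath} \ell_{i} := \lceil \log_{2}\log_{2} m_{i} \rceil, \qquad m_{i + 1} := m_{i} + 3\ell_{i}. \end{displaymath}
By \eqref{tau}, and since $\Lambda(2m) = o(\log m)$, we can choose $m_{1}$ so that for all $i \geq 1$,
\begin{equation}\label{rounds} m_{i + 1} \leq 2m_{i}, \qquad P \leq 2^{\ell_{i}}, \qquad \tau_{m_{i + 1}} \geq 2^{-\ell_{i}}. \end{equation}
Use the default rule up to generation $m_{1}$. Round $i$ runs from generation $m_{i}$ to generation $m_{i + 1}$. Assume inductively that all selected pieces of generation $m_{i}$ have density $\tau_{m_{i}}$, and proceed as follows.
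\begin{itemize}
\item Use the default rule for $\ell_{i}$ generations. Inside each selected piece of generation $m_{i}$, \emph{mark} exactly one selected piece of generation $m_{i} + \ell_{i}$.
\item Starting from each marked piece, select only one child at each step, until the density is at least $1$ for the first time. Call the piece so reached \emph{heavy}. It may be the marked piece itself.
\item Use the default rule everywhere else, including at and below the heavy pieces.
\end{itemize}
Each step with a single child multiplies the density by $P \geq 2$. By \eqref{rounds}, the heavy piece $R$ is reached after at most $\ell_{i}$ such steps, and $1 \leq \theta(R) \leq P$. A selected piece of generation $m \leq m_{i + 1}$ which lies $l$ generations below $R$ has density
\begin{equation}\label{decay} \max\{4^{-l}\theta(R),\tau_{m}\}. \end{equation}
When $m = m_{i + 1}$ we have $l \geq \ell_{i}$, so $4^{-l}\theta(R) \leq 2^{-\ell_{i}} \leq \tau_{m}$. Thus all selected pieces of generation $m_{i + 1}$ have density $\tau_{m_{i + 1}}$, and the next round can begin. Every selected piece $Q$ of generation $m$ satisfies
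\begin{equation}\label{density} \tau_{m} \leq \theta(Q) \leq P. \end{equation}

Let $K$ be the set of points which lie in a selected piece of every generation. It is non-empty and compact, and the masses define a Borel measure $\mu$ on $K$ with $\mu(K) \leq 1$.

\medskip
\noindent\emph{Step 4: Hausdorff measure.} We show that
\begin{equation}\label{haus} \calH^{s}(K \cap Q) \sim \mu(Q) \quad \text{for every selected piece } Q. \end{equation}
A set $U$ with $\diam U < \lambda^{m}$ meets at most one piece of generation $m$. Together with \eqref{density}, this gives $\mu(U) \leq P^{2}(\diam U)^{s}$ for all Borel sets $U$. Hence $\mu(Q) \lesssim \calH^{s}(K \cap Q)$.

For the other inequality, fix $I$ so large that $m_{I}$ exceeds the generation of $Q$. Let $J > I$ and $M := m_{J}$. Cover $K \cap Q$ by two families of pieces, all of diameter at most $\lambda^{m_{I}}$. The first consists of the maximal ones among the heavy pieces from the rounds $I,\ldots,J - 1$ which lie in $Q$. These are disjoint and have density at least $1$, so the $s$-th powers of their diameters have sum at most $\mu(Q)$.

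The second family consists of the selected pieces of generation $M$ which lie in no heavy piece from these rounds. In round $i$, every selected piece of generation $m_{i}$ passes a proportion at least $(4P)^{-\ell_{i}}$ of its mass to a heavy piece. The second family therefore has total mass at most
\begin{displaymath} \prod_{i = I}^{J - 1} \big(1 - (4P)^{-\ell_{i}}\big) \leq \exp\Big(-\frac{M - m_{I}}{3\ell_{J}}(4P)^{-\ell_{J}}\Big) \leq e^{-\sqrt{M}} \end{displaymath}
for large $J$, because $\ell_{J}(4P)^{\ell_{J}}$ is bounded by a fixed power of $\log M$. By \eqref{tau}, the $s$-th powers of the diameters in this family have sum $\lesssim \Lambda(M)e^{-\sqrt{M}}$. Letting $J \to \infty$ and then $I \to \infty$ proves \eqref{haus}.

\medskip
\noindent\emph{Step 5: balls.} Let $x \in K$ and $\lambda^{m + 1} < r \leq \lambda^{m}$. The ball $B(x,r)$ contains the piece of generation $m + 1$ containing $x$. So \eqref{haus}, \eqref{density} and \eqref{tau} give
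\begin{displaymath} \calH^{s}(K \cap B(x,r)) \gtrsim \tau_{m + 1}\lambda^{(m + 1)s} \gtrsim \frac{r^{s}}{\varphi_{m}} \geq \frac{r^{s}}{\varphi(r)}. \end{displaymath}
The ball meets only one piece of generation $\max\{m - 1,0\}$, so also $\calH^{s}(K \cap B(x,r)) \lesssim r^{s}$. This proves \eqref{balls}.

\medskip
\noindent\emph{Step 6: tubes.} Let $\lambda^{m + 1} < w(T) \leq \lambda^{m}$. By \eqref{haus},
\begin{equation}\label{sum} \calH^{s}(K \cap T) \lesssim w(T)^{s}\sum_{Q} \theta(Q), \end{equation}
where $Q$ ranges over the selected pieces of generation $m$ which meet $T$. By \eqref{iterated} and \eqref{tau}, the pieces of density $\tau_{m}$ contribute $\lesssim \Lambda(m)\tau_{m} \leq \psi_{m} \leq \psi(w(T))$ to the sum.

If there are other pieces in the sum, then $m_{i} + \ell_{i} < m < m_{i + 1}$ for some $i$, and they all lie in pieces marked in round $i$. By \eqref{iterated}, the number of pieces of generation $m_{i}$ meeting $T$ is
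\begin{displaymath} \lesssim \frac{\Lambda(m)}{\Lambda(m - m_{i})} \leq \frac{\Lambda(2m_{i})}{\Lambda(\ell_{i})} \lesssim 1, \end{displaymath}
since $m_{i} \leq 2^{2^{\ell_{i}}}$. So $T$ meets $\lesssim 1$ of the pieces marked in round $i$. Fix one of them, and let $R$ be the corresponding heavy piece. If the generation of $R$ is at least $m$, the marked piece contains a single selected piece of generation $m$, which contributes at most $P$. Otherwise $R$ has generation $m - l$ for some $l \geq 1$. By \eqref{iterated} and \eqref{decay}, the pieces in $R$ of density greater than $\tau_{m}$ then contribute $\lesssim \Lambda(l)4^{-l}P \lesssim 1$.

The sum in \eqref{sum} is therefore $\lesssim \psi(w(T)) + 1 \lesssim \psi(w(T))$, which proves \eqref{tubes}. \end{proof}

\section{Open problems}

\begin{itemize}
\item For $(d - 1)/2 \leq s < d - 1$, Theorem \ref{main} places the best constant in front of $\log^{*}$ between $1$ and $q$. What is its value? The question is related to the Motzkin--Schmidt strip problem. If Lemma \ref{upper}(b) holds with $2$ in place of $2^{q}$, then taking $j = 0$ and $h = \lceil \log_{2} k \rceil$ gives arbitrarily large $n$-point sets of diameter at most $1$ with no three points in a tube of width $n^{-1/s - o(1)}$. In the plane, width $n^{-3/2 + o(1)}$ was obtained only recently \cite{MS}, and such a lemma for any $s > 2/3$ would improve on it.
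\item What is the smallest $\psi$ for which an Ahlfors $(d - 1)$-regular set satisfies \eqref{tubes} with $s = d - 1$? By \cite{Ch}, $\psi(w)$ may grow more slowly than every power of $1/w$. In the plane it must grow at least like $\log(1/w)$, by \cite{DZ}.
\end{itemize}

\end{document}
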